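# Binary trees and the distance formula: hyperreflexivity of graph algebras and of tensor products of nest algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which free semigroupoid algebras $\mathfrak L_G$ are completely hyperreflexive, and compute the complete distance constant up to an absolute factor for every countable directed graph. We show that the algebra of the binary tree is not hyperreflexive, which answers a problem of Kribs and Power. We give a hyperreflexive algebra that is not completely hyperreflexive, which answers a question of Jaëck–Power and Davidson–Levene. We also prove that the tensor product of two nest algebras is hyperreflexive if and only if one of the nests is finite.

## 1. Introduction

For a unital weak\*-closed algebra $\mathcal A\subseteq B(H)$ put
$$\beta(T)=\sup\{\|P^\perp TP\|:P\in\operatorname{Lat}\mathcal A\}.$$
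Let $\kappa(\mathcal A)\in[1,\infty]$ be the least constant such that $\operatorname{dist}(T,\mathcal A)\le\kappa(\mathcal A)\beta(T)$ for all $T$, and let $\kappa_c(\mathcal A)=\kappa(\mathcal A\bar\otimes B(\ell^2))$. Then $\kappa\le\kappa_c$. The algebra is *hyperreflexive* if $\kappa<\infty$ and *completely hyperreflexive* if $\kappa_c<\infty$.

Let $G$ be a countable directed graph. A path $w$ has source $s(w)$ and range $r(w)$. Vertices are paths of length zero, and $wu$ means "first $u$, then $w$". On the Hilbert space $H$ with orthonormal basis $(\xi_u)$ indexed by the paths, put $L_w\xi_u=\xi_{wu}$ and $R_w\xi_u=\xi_{uw}$, where undefined products give $0$. The *free semigroupoid algebra* $\mathfrak L_G$ is the WOT-closed algebra generated by the $L_w$.

### Previous results

Nest algebras have $\kappa=1$ (Arveson [2]). The algebra $\mathfrak L_G$ is known to be hyperreflexive in the following cases:

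- one vertex with one loop (Davidson [4]) or several loops (Davidson–Pitts [6], Bercovici [3]);
- graphs in which an aperiodic infinite path leads into every vertex (Kribs–Power [13, Corollary 2.7]);
- finite graphs, where it is completely hyperreflexive (Jaëck–Power [11]).

Kribs and Power asked whether $\mathfrak L_G$ is always hyperreflexive [13, Problem 2.8], and asked for a characterization of the hyperreflexive graphs [12]. Whether hyperreflexivity implies complete hyperreflexivity was raised in [11] and [5], and is recorded as open in [8].

Non-hyperreflexive algebras with commutative subspace lattices go back to Davidson–Power [7]; see also Larson [14]. We know of no earlier example whose lattice is generated by finitely many commuting nests.

### New results

**Theorem A.** *If $G$ is the infinite binary tree, directed away from the root, then $\mathfrak L_G$ is not hyperreflexive.*

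**Theorem B.** *The tensor product $\mathcal T(\mathcal N_1)\bar\otimes\mathcal T(\mathcal N_2)$ of two nest algebras is hyperreflexive if and only if one of the nests is finite. If the smaller nest has $N+1$ elements, where $16\le N<\infty$, then for an absolute constant $c>0$,*
$$c\sqrt{\log N/\log\log N}\le\kappa\le1+\lceil\log_2N\rceil .$$

Call a vertex *finitary* if only finitely many paths end at it, and let $G_0$ be the subgraph induced on the finitary vertices. Every path ending at a finitary vertex lies in $G_0$.

An *out-tree of height $h$* is a family of paths $u_\sigma$, indexed by the 0–1 strings of length at most $h$, such that $u_\sigma$ is an initial segment of $u_\tau$ exactly when $\sigma$ is a prefix of $\tau$. An *in-tree* is defined in the same way, using final segments. Let $h(G)$ be the supremum of the heights of all out-trees and in-trees in $G_0$, with $h(G)=0$ if $G_0$ is empty. This is a two-sided version of the Strahler number.

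**Theorem C.** *For every countable directed graph,*
$$\tfrac1{12}\sqrt{1+h(G)}\le\kappa_c(\mathfrak L_G)\le19\sqrt{1+h(G)} .$$
*In particular, $\mathfrak L_G$ is completely hyperreflexive if and only if $h(G)<\infty$.*

A graph with finitely many vertices has $h(G)<\infty$, so this contains the theorem of [11]. If every vertex receives an edge, then $G_0$ is empty and $\kappa_c\le19$.

**Theorem D.** *There is a graph with $\kappa(\mathfrak L_G)\le12$ and $\kappa_c(\mathfrak L_G)=\infty$.*

Thus $h(G)<\infty$ is sufficient but not necessary for ordinary hyperreflexivity. We do not characterize the graphs with that weaker property.

### Results used

- **Arveson [2].** For a nest algebra, $\operatorname{dist}(T,\mathcal T(\mathcal N))=\beta(T)$, and the distance is attained.
- **Bercovici [3].** A WOT-closed algebra whose commutant contains two isometries with orthogonal ranges has $\kappa\le3$.
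- **Kribs–Power [12].** $\mathfrak L_G$ is the commutant of $\{R_w\}$.
- **Haagerup–Thorbjørnsen [10, Theorem B].** The free group $\mathbb F_2$ has finite-dimensional unitary representations $\pi_j$ such that $\|\pi_j(x)\|\to\|\lambda(x)\|$ for all $x\in\mathbb C[\mathbb F_2]$. Here $\lambda$ is the regular representation.

The counterexamples in Theorems A and B are explicit and use none of these results.

## 2. Proof of Theorems A and B

Let $\mathbb B$ be the set of finite 0–1 strings, with $x\le y$ if $x$ is a prefix of $y$. Let $m$ be one of the two functions $m(j)=1$ and $m(j)=j+1$. Regard $\mathbb C^1\subset\mathbb C^2\subset\cdots$ and put
$$H^m=\bigoplus_{x\in\mathbb B}\mathbb C^{m(|x|)}.$$
For $x\le y$, consider the operator that includes the $x$-summand in the $y$-summand and vanishes on the other summands. Let $\mathcal T_m$ be the WOT-closed algebra generated by these operators. Its invariant subspaces are the sums $\bigoplus M_x$ with $M_x\subseteq M_y$ whenever $x\le y$.

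For $m(j)=j+1$, this algebra is $\mathfrak L_G$ for the binary tree: label each path ending at $x$ by the depth of its source.

For $\Sigma\subseteq\mathbb B$, call an operator $A$ on $\ell^2(\Sigma)$ *triangular* if $\langle A\delta_x,\delta_y\rangle=0$ unless $x\le y$. Embed $\ell^2(\Sigma)$ in $H^m$ using the first coordinate of each summand. Every element of $\mathcal T_m$ then compresses to a triangular operator.

**Proposition 2.1.** *For each $n\ge1$ there are disjoint finite sets $\Sigma_0,\Sigma_1\subset\mathbb B$, with union $\Sigma$, and an operator $T$ on $H^m$ with the following properties.*

1. *$T$ maps the summands over $\Sigma_0$ into those over $\Sigma_1$, and vanishes on the other summands.*
2. *$\beta(T)\le\sqrt2$ with respect to $\mathcal T_m$.*
3. *The compression of $T$ to $\ell^2(\Sigma)$ has distance at least $\sqrt{n/2}$ from every triangular operator.*

*If $m=1$, then $\log|\Sigma|=O(n\log2n)$.*

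This gives $\kappa(\mathcal T_m)\ge\sqrt n/2$ for all $n$, and hence **Theorem A**.

The proof rests on the fact that a random sign matrix almost preserves the length of a vector fixed in advance, although it has a large kernel. We use the following variant of the second-moment estimate of Alon, Matias and Szegedy [1].

**Lemma 2.2.** *Let $b$ be a random $\ell\times D$ matrix whose entries are $\ell^{-1/2}$ times four-wise independent uniform signs. Let $X\in\mathbb C^D\otimes\mathbb C^p$ be fixed. Let $P$ be a random projection on a space containing $\mathbb C^p$, which may depend on $b$ in any way. Then*
$$\mathbb E\|(b\otimes P)X\|^2\le\mathbb E\|(1\otimes P)X\|^2+\sqrt{2p/\ell}\,\|X\|^2 .$$

*Proof.* Write $X=\sum_i e_i\otimes x_i$ and $b^*b=(c_{ij})$. Then $c_{ii}=1$, and the variables $c_{ij}$ with $i<j$ are centred and orthogonal, with variance $1/\ell$. We have
$$\|(b\otimes P)X\|^2-\|(1\otimes P)X\|^2=\operatorname{Tr}(PZ),\qquad Z=\sum_{i<j}c_{ij}(x_ix_j^*+x_jx_i^*).$$
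Since $Z$ has rank at most $p$, we have $|\operatorname{Tr}(PZ)|\le\sqrt p\,\|Z\|_2$. Finally,
$$\mathbb E\|Z\|_2^2\le\frac4\ell\sum_{i<j}\|x_i\|^2\|x_j\|^2\le\frac2\ell\|X\|^4.\qquad\blacksquare$$

*Proof of Proposition 2.1.*

**Parameters.** Given an integer $q\ge1$, put $d_0=0$ and define recursively, up to $k=n$,
$$m_k=m(d_k),\qquad \ell_k=2n^2m_{k-1},\qquad d_k=d_{k-1}+4q+\ell_k.$$
Let $D=2\sum_{k=1}^n\ell_k$. For fixed $n$ these numbers are all $O(q)$. Choose the least $q$ such that $\ell_kD\le2^q$ for all $k$.

The uniform probability space $\Omega=\{0,1\}^{4q}$ carries $2^q$ four-wise independent signs. To obtain them, identify $\Omega$ with the polynomials of degree at most three over the field with $2^q$ elements, and apply a nontrivial additive character to their values. So for $\omega\in\Omega^n$ there are $\ell_k\times D$ matrices $b_k=b_k(\omega_k)$ as in Lemma 2.2.

Let $x_0$ be the empty string, and define by concatenation
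$$y_{k,t}=x_{k-1}\,\omega_k\,0^t\quad(1\le t\le\ell_k),\qquad x_k=y_{k,\ell_k},\qquad z_i=x_n0^i\quad(1\le i\le D).$$
As $\omega$ varies, the $y_{k,t}$ form $\Sigma_0$ and the $z_i$ form $\Sigma_1$. If $m=1$, then $D=4n^3$ and $2^q<16n^5$. Since $|\Sigma|\le2D\cdot2^{4qn}$, the size estimate follows.

**The operator.** Rescale counting measures to probability measures. The first $m_n$ coordinates of the summands at the vertices $z_i$ then form the space
$$\mathcal F=L^2(\Omega^n;\mathbb C^D\otimes\mathbb C^{m_n}).$$
Likewise, for each $k$ the first $m_{k-1}$ coordinates at the vertices $y_{k,t}$ form
$$\mathcal G_k=L^2(\Omega^k;\mathbb C^{\ell_k}\otimes\mathbb C^{m_{k-1}}).$$

Let $\mathbb E_k$ be conditional expectation given $\omega_1,\dots,\omega_k$. For $f\in\mathcal F$, let $f_k$ be $\mathbb E_kf$ with the second tensor factor truncated to $\mathbb C^{m_k}$. The maps $f\mapsto f_k$ are increasing orthogonal projections. Define $T^*$ to be zero on $\mathcal F^\perp$, and on $\mathcal F$ to be the martingale paraproduct
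$$T^*f=\big((b_k\otimes1)f_{k-1}\big)_{k=1}^n\in\bigoplus_k\mathcal G_k .$$
Then (1) holds.

**Proof of (2).** Let $M=\bigoplus M_x$ be invariant, and let $P_k$ be the projection onto $M_{x_k}$. It depends only on $\omega_1,\dots,\omega_k$. Let $\zeta\perp M$ be a unit vector, and let $f$ be its component in $\mathcal F$.

The entry of $\zeta$ at $z_i$ is orthogonal to $M_{z_i}$, and hence to $M_{x_k}\subseteq\mathbb C^{m_k}$. This remains true after truncation and after applying $\mathbb E_k$. Therefore $(1\otimes P_k)f_k=0$.

Now use $M_{y_{k,t}}\subseteq M_{x_k}$, and apply Lemma 2.2 conditionally on $\omega_1,\dots,\omega_{k-1}$:
$$\begin{aligned}\|P_MT^*\zeta\|^2&\le\sum_k\|(b_k\otimes P_k)f_{k-1}\|^2\le\sum_k\Big(\|(1\otimes P_k)f_{k-1}\|^2+\frac1n\Big)\\&\le\sum_k\|f_k-f_{k-1}\|^2+1\le2 .\end{aligned}$$

**Proof of (3).** We work in $\ell^2(\Sigma)$, so the second tensor factors disappear. Let $A$ be triangular. We have $y_{k,t}(\omega')\le z_i(\omega)$ only when $\omega'$ and $\omega$ agree in their first $k$ coordinates. So the block of $A^*$ from $\mathcal F$ to $\mathcal G_k$ has the form $f\mapsto\mathbb E_k(a_kf)$, for some $\ell_k\times D$ matrix function $a_k$ on $\Omega^n$.

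Let $\Pi(\omega)$ be the projection onto $\bigcap_k\ker b_k(\omega_k)$. Then $\tau:=\mathbb E\operatorname{Tr}\Pi\ge D/2$. For $1\le i\le D$ put $f^i=\Pi e_i$ and $g^i=(b_ke_i)_k$. Then
$$\sum_i\|f^i\|^2=\tau,\qquad\sum_i\|g^i\|^2=nD.$$
Since $\Pi b_k^*=0$,
$$\sum_i\langle A^*f^i,g^i\rangle=\sum_k\mathbb E\operatorname{Tr}(a_k\Pi b_k^*)=0 .$$
Since $b_k$ is independent of $\mathbb E_{k-1}\Pi$ and $\mathbb E\,b_k^*b_k=1$,
$$\sum_i\langle T^*f^i,g^i\rangle=\sum_k\mathbb E\operatorname{Tr}(b_k^*b_k\,\mathbb E_{k-1}\Pi)=n\tau .$$
By Cauchy–Schwarz, $\|T-A\|\ge n\tau/\sqrt{\tau nD}\ge\sqrt{n/2}$. ∎

*Proof of Theorem B.* Write $\mathcal A$ for the tensor product. Take $T$ and $\Sigma$ from Proposition 2.1 with $m=1$, and suppose that both nests have more than $|\Sigma|$ elements.

The prefix order is the intersection of two linear orders $<_1$ and $<_2$: the lexicographic orders with $0$ before $1$ and with $1$ before $0$. For $i=1,2$, choose orthonormal vectors $(e^i_x)_{x\in\Sigma}$ such that, whenever $x<_iy$, some member of $\mathcal N_i$ contains $e^i_y$ and is orthogonal to $e^i_x$. Define an isometry $J$ by $J\delta_x=e_x:=e^1_x\otimes e^2_x$. Every operator in $J^*\mathcal AJ$ is triangular, so
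$$\operatorname{dist}(JTJ^*,\mathcal A)\ge\sqrt{n/2}.$$

Let $P\in\operatorname{Lat}\mathcal A$. Let $Q\in\operatorname{Lat}\mathcal T_1$ be the coordinate projection onto the upward closure of $\{x\in\Sigma_0:Pe_x\ne0\}$. If $x<y$, then $e_ye_x^*\in\mathcal A$, so $Pe_x\neq0$ implies $P^\perp e_y=0$. Together with property (1), this gives
$$P^\perp JTJ^*P=P^\perp J(Q^\perp TQ)J^*P.$$
Thus $\beta(JTJ^*)\le\sqrt2$ and $\kappa(\mathcal A)\ge\sqrt n/2$. If both nests are infinite, then $n$ is arbitrary and $\kappa=\infty$. Otherwise, the estimate for $|\Sigma|$ gives the stated lower bound.

Conversely, suppose that $\mathcal N_1$ is finite, with $N$ atoms, and that $\beta(S)\le1$. Arveson's formula for $1\otimes\mathcal N_2$ gives $B\in B(H_1)\bar\otimes\mathcal T(\mathcal N_2)$ with $\|S-B\|\le1$. The block upper triangular part $A$ of $B$ belongs to $\mathcal A$.

Split the $N\times N$ block matrix $S-A$ into its diagonal and $\lceil\log_2N\rceil$ layers. Each layer consists of the rectangles $I\times I'$, where $I,I'$ are sibling dyadic intervals of a fixed length. An upper rectangle is a compression of $S-B$. A lower rectangle is a compression of some $P^\perp SP$ with $P\in\operatorname{Lat}\mathcal A$. The rectangles in a layer occupy disjoint rows and columns, so each layer has norm at most $1$, as does the diagonal. ∎

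## 3. The lower bound in Theorem C

Let $E_0,\dots,E_n$ be finite-dimensional Hilbert spaces. For $1\le k\le n$, let $B_{k,0},B_{k,1}:E_{k-1}\to E_k$ be isometries with orthogonal ranges. Call projections $P_k$ on the spaces $E_k$ *compatible* if each $B_{k,s}$ maps $\operatorname{ran}P_{k-1}$ into $\operatorname{ran}P_k$.

Given a pair $g=(g_0,g_1)$ of unitaries on a Hilbert space $K_g$, define isometries
$$V_k=\frac{B_{k,0}\otimes g_0+B_{k,1}\otimes g_1}{\sqrt2},\qquad U_k=\frac{B_{k,0}\otimes g_0-B_{k,1}\otimes g_1}{\sqrt2},$$
and the row operator
$$T(g)=\big(V_n\cdots V_kU_k^*\big)_{k=1}^n:\ \bigoplus_{k=1}^nE_k\otimes K_g\to E_n\otimes K_g .$$
We omit identity tensor factors from the notation.

**Lemma 3.1.** *There is a pair $g$ of unitary matrices such that $\|P_n^\perp T(g)\bigoplus_{k=1}^nP_k\|\le8$ for every compatible family $(P_k)$.*

*Proof.* First let $g_0,g_1$ be the free generators acting on $\ell^2(\mathbb F_2)$. We use the familiar decomposition by first letters, as in [9]. Let $Q_s$ be the projection onto the span of the reduced words beginning with $g_s^{-1}$, and put $Q=Q_0+Q_1$.

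Since $Qg_s=Qg_sQ_s$,
$$\|QV_k\eta\|^2=\tfrac12\sum_s\|Qg_s\eta\|^2\le\tfrac12\|Q\eta\|^2. \tag{3.1}$$
The operators $g_0Q^\perp$ and $g_1Q^\perp$ have orthogonal ranges. Hence $\|P_kU_kQ^\perp\eta\|=\|P_kV_kQ^\perp\eta\|$, and so
$$\|P_kU_k\eta\|\le\|P_kV_k\eta\|+2\|Q\eta\|. \tag{3.2}$$

Let $\eta_n$ be a unit vector with $P_n\eta_n=0$. Put
$$\eta_{k-1}=V_k^*\eta_k,\qquad d_k=\eta_k-V_k\eta_{k-1},\qquad d_0=\eta_0.$$
Then $T(g)^*\eta_n=(U_k\eta_{k-1})_k$ and $\sum_{k=0}^n\|d_k\|^2=1$. Compatibility gives $P_k\eta_k=0$, so $\|P_kV_k\eta_{k-1}\|\le\|d_k\|$.

By (3.1), $\|Q\eta_k\|\le2^{-1/2}\|Q\eta_{k-1}\|+\|d_k\|$. Thus the sequence $(\|Q\eta_k\|)_k$ has $\ell^2$-norm at most $(1-2^{-1/2})^{-1}=2+\sqrt2$. Now (3.2) gives
$$\Big(\sum_k\|P_kU_k\eta_{k-1}\|^2\Big)^{1/2}\le5+2\sqrt2<8 .$$

The Haagerup–Thorbjørnsen representations $\pi_j$ define a \*-homomorphism from $C_r^*(\mathbb F_2)$ to $\prod M_{D_j}/\bigoplus M_{D_j}$, which is completely contractive. So for each compatible family, the norm in the statement, evaluated in $\pi_j$, has upper limit at most $5+2\sqrt2$. The compatible families form a compact set, and the norm is Lipschitz in the family, uniformly in $j$. Hence every sufficiently large $j$ works. ∎

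For $a\in\{0,1\}^k$ write $B_a=B_{k,a_k}\cdots B_{1,a_1}$ and $g_a=g_{a_k}\cdots g_{a_1}$. When $k$ is fixed, split $b\in\{0,1\}^n$ as $b=(b',b'')$, with $b'$ of length $k$.

**Lemma 3.2.** *Let $\rho$ be a density matrix on $E_0$, and let $\mathcal Y_k\subseteq B(E_k,E_n)$ be subspaces. Suppose that for each $k$ and each $Y\in\mathcal Y_k$ there is a function $\gamma_Y$ such that*
$$\operatorname{Tr}(\rho B_b^*YB_a)=\delta_{a,b'}\,\gamma_Y(b'')\qquad(a\in\{0,1\}^k,\ b\in\{0,1\}^n). \tag{3.3}$$
*Then, for every pair $g$ of $D\times D$ unitaries, $T(g)$ has distance at least $\sqrt n$ from the rows $(A_k)$ with $A_k\in\mathcal Y_k\otimes M_D$.*

*Proof.* Put $W_k=V_k\cdots V_1$ and $W_0=1$. Let $U$ be the column $(U_kW_{k-1})_{k=1}^n$, which has norm $\sqrt n$. The functional
$$\varphi(A)=D^{-1}\operatorname{Tr}\big((\rho\otimes1)W_n^*AU\big)$$
has norm at most $\sqrt n$, and $\varphi(T(g))=n$.

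Suppose that the only nonzero entry of $A$ is $A_k=Y\otimes y$. Since $g_b=g_{b''}g_{b'}$, equation (3.3) and cyclicity of the trace give
$$\varphi(A)=D^{-1}2^{-(n+k)/2}\sum_{b''}\gamma_Y(b'')\operatorname{Tr}(g_{b''}^*y)\sum_a(-1)^{a_k}=0.\qquad\blacksquare$$

**Proposition 3.3.** *If $h(G)\ge2n$, then $\kappa_c(\mathfrak L_G)\ge\sqrt n/8$.*

*Proof.* Take an out-tree or in-tree of height $2n$ in $G_0$, and keep only its even levels. This gives paths $u_J$ indexed by the words $J$ of length at most $n$ in the letters $1,2,3,4$. After removing their common segment $u_\varnothing$, we may assume that $u_\varnothing$ is a vertex $o$. Note that $L_xH$ is finite-dimensional for each finitary vertex $x$.

Let $\sigma_1,\dots,\sigma_4$ be the identity and the three Pauli matrices, and put $z_{i,s}=\sigma_ie_s\in\mathbb C^2$ for $s=0,1$. Then
$$z_{i,s}^*z_{i,t}=\delta_{st},\qquad\sum_iz_{i,s}z_{i,t}^*=2\delta_{st}1. \tag{3.4}$$

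In both cases below, $E_k$ is a direct sum, indexed by words $J$, of spaces $L_xH\otimes(\mathbb C^2)^{\otimes j}$. We let $\mathcal Y_k$ be the span of the operators $L_w\otimes y$ from one summand of $E_k$ to one summand of $E_n$.

**Out-trees.** Write $u_{Ji}=w_{Ji}u_J$ and put
$$E_k=\bigoplus_{|J|=k}L_{r(u_J)}H\otimes(\mathbb C^2)^{\otimes(n-k)}.$$
Let $B_{k,s}$ have the block $2^{-1/2}L_{w_{Ji}}\otimes z_{i,s}^*\otimes1$ from summand $J$ to summand $Ji$, and no other nonzero blocks. The second identity in (3.4) gives $B_{k,s}^*B_{k,t}=\delta_{st}1$.

Take $\rho=\xi_o\xi_o^*\otimes2^{-n}1$. For $J=i_1\cdots i_k$ write $z_{J,a}=z_{i_1,a_1}\otimes\dots\otimes z_{i_k,a_k}$. If $Y=L_w\otimes y$ maps summand $J$ of $E_k$ to summand $J'$ of $E_n$, then
$$\operatorname{Tr}(\rho B_b^*YB_a)=2^{-n-(n+k)/2}\,\langle L_w\xi_{u_J},\xi_{u_{J'}}\rangle\;y\big((z_{J,a}^*\otimes1)z_{J',b}\big).$$
The inner product vanishes unless $J'=JI$ for some word $I$. In that case the last factor is $\delta_{a,b'}\,y(z_{I,b''})$, by the first identity in (3.4). So (3.3) holds.

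**In-trees.** Write $u_{Ji}=u_Jw_{Ji}$ and put
$$E_k=\bigoplus_{|J|=n-k}L_{s(u_J)}H\otimes(\mathbb C^2)^{\otimes k}.$$
Let $B_{k,s}$ have the block $L_{w_{Ji}}\otimes z_{i,s}\otimes1$ from summand $Ji$ to summand $J$, and no other nonzero blocks. For fixed $J$, none of the four paths $w_{Ji}$ is a final segment of another, so the operators $L_{w_{Ji}}$ have orthogonal ranges. The first identity in (3.4) now gives $B_{k,s}^*B_{k,t}=\delta_{st}1$.

Take $\rho=4^{-n}\bigoplus_{|J|=n}\xi_{s(u_J)}\xi_{s(u_J)}^*$. For $I=i_1\cdots i_k$ write $\tilde z_{I,a}=z_{i_1,a_k}\otimes\dots\otimes z_{i_k,a_1}$. Suppose that $|J|=n-k$, $|I|=k$ and $u_{JI}=u_Jv$. The vertex vector in summand $JI$ of $E_0$ is sent by $B_a$ to $\xi_v\otimes\tilde z_{I,a}$, and by $B_b$ to $\xi_{u_Jv}\otimes\tilde z_{J,b''}\otimes\tilde z_{I,b'}$. Thus, for $Y=L_w\otimes y$ acting on summand $J$,
$$\operatorname{Tr}(\rho B_b^*YB_a)=4^{-n}\delta_{w,u_J}\sum_{|I|=k}\langle y\tilde z_{I,a},\ \tilde z_{J,b''}\otimes\tilde z_{I,b'}\rangle .$$
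By (3.4), $\sum_I\tilde z_{I,a}\tilde z_{I,b'}^*=2^k\delta_{a,b'}1$. So (3.3) holds again.

**Conclusion.** Choose $D\times D$ unitaries $g$ by Lemma 3.1. Embed $\bigoplus_kE_k\otimes\mathbb C^D$ in $H\otimes\ell^2$ by placing the auxiliary factors of the different summands in orthogonal subspaces of $\ell^2$. Extend $T(g)$ by zero.

The compression of $\mathfrak L_G\bar\otimes B(\ell^2)$ from $E_k\otimes\mathbb C^D$ to $E_n\otimes\mathbb C^D$ is $\mathcal Y_k\otimes M_D$. By Lemma 3.2, the distance from $T(g)$ to this algebra is at least $\sqrt n$.

The invariant projections of the algebra are the $P\otimes1$ with $P\in\operatorname{Lat}\mathfrak L_G$. Such a $P$ commutes with every $L_x$, and so induces projections $P_k$ on the spaces $E_k$. These are compatible, because the entries of $B_{k,s}$ lie in $\mathfrak L_G$. Hence $\beta(T(g))\le8$. ∎

The lower bound in Theorem C follows, since $\max\{1,\sqrt{\lfloor h/2\rfloor}/8\}\ge\sqrt{1+h}/12$.

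## 4. The upper bound in Theorem C

Let $K$ be a separable Hilbert space, and put $\mathcal H=H\otimes K$ and $\mathcal A=\mathfrak L_G\bar\otimes B(K)$. We write $L_w,R_w$ for $L_w\otimes1,R_w\otimes1$, so $\mathcal A=\{R_w\}'$. The subspace $\mathcal H_x=R_x\mathcal H$ corresponds to the paths starting at $x$, and it reduces $\mathcal A$. Write $u\preceq v$ if $u$ is an initial segment of $v$. Incomparable paths $u,v$ give orthogonal invariant subspaces $R_u\mathcal H$ and $R_v\mathcal H$.

Fix $T\in B(\mathcal H)$ with $\beta(T)\le1$. For a set $X$ of vertices put
$$L_X=\sum_{x\in X}L_x,\qquad\delta(X)=\inf_{A\in\mathcal A}\|(T-A)L_X\|.$$
If $(X_j)$ is a finite partition of the vertices, approximating $T$ by sums $\sum_jA_jL_{X_j}$ gives
$$\operatorname{dist}(T,\mathcal A)^2\le\sum_j\delta(X_j)^2. \tag{4.1}$$
We shall find a partition into $2h(G)+3$ sets, on each of which $\delta$ is bounded by an absolute constant.

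Given $X$, let $F$ be the set of paths that end in $X$ and do not meet $X$ earlier. It includes the vertices of $X$. The subspace
$$\mathcal S=\bigoplus_{u\in F}R_u\mathcal H$$
is invariant and contains $L_X\mathcal H$. Each $R_u$ is a unitary from $\mathcal H_{r(u)}$ onto $R_u\mathcal H$ that intertwines the actions of $\mathcal A$.

### 4.1 Reduction to one starting vertex

**Lemma 4.1.** *There are operators $T_x\in B(\mathcal H_x)$, $x\in X$, such that the operator $T'=\bigoplus_{u\in F}R_uT_{r(u)}R_u^*$ on $\mathcal S$ satisfies*
$$\|(T-T')|_{\mathcal S}\|\le5,\qquad\|P^\perp T'P\|\le1\ \text{ for every invariant }P\le P_{\mathcal S}.$$
*Suppose also that $X$ is a disjoint union of pieces, that no path joins different pieces, and that each piece has a base vertex $o$ from which all its vertices can be reached. Then $\delta(X)\le7+\sup_oc_o$, where*
$$c_o=\inf_{A\in\mathcal A}\|(T_o-A)L_X|_{\mathcal H_o}\|.$$

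*Proof.* The first part is the standard averaging argument; compare [15]. Let $T_{\mathcal S}$ be the compression of $T$ to $\mathcal S$, so $\|(T-T_{\mathcal S})|_{\mathcal S}\|\le1$. Let $\Gamma$ be the group of finitely supported signed permutations of $F$ that preserve ranges of paths. It acts on $\mathcal S$ by unitaries commuting with $\mathcal A|_{\mathcal S}$.

If $Q$ is a spectral projection of some $W\in\Gamma$, then $Q$ and $P_{\mathcal S}-Q$ are both invariant. Hence $\|[T_{\mathcal S},2Q-1]\|\le2$. The real and imaginary parts of $W$ are convex combinations of such symmetries $2Q-1$, so $\|[T_{\mathcal S},W]\|\le4$.

The group $\Gamma$ is locally finite, hence amenable. Let $T'$ be the average of $W^*T_{\mathcal S}W$ with respect to an invariant mean. Then $\|T_{\mathcal S}-T'\|\le4$. Since $T'$ commutes with $\Gamma$, it has the stated form. Since $\Gamma$ permutes the invariant subspaces of $\mathcal S$, the second estimate also holds.

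For the second part, let $x\ne o$ lie in the piece with base $o$, and let $p$ be a path from $o$ to $x$. As in [11, Proposition 2.12], consider the graph $\{\zeta+R_p\zeta:\zeta\in\mathcal H_x\}\subseteq\mathcal S$. It is invariant, and it is orthogonal to each vector $\zeta'-R_p\zeta'$ with $\zeta'\in\mathcal H_x$. Testing $T'$ on these vectors gives
$$\|T_x-R_p^*T_oR_p\|\le2. \tag{4.2}$$

Fix $\varepsilon>0$. For each piece $X_o$, choose $A_o=A_oL_{X_o}\in\mathcal A$ attaining $c_o$ to within $\varepsilon$. Since $R_p$ commutes with $A_o$ and $L_X$, (4.2) gives
$$\|(T_x-A_o)L_X|_{\mathcal H_x}\|\le2+c_o+\varepsilon\qquad(x\in X_o).$$
The operators $A_o$ are supported on the mutually orthogonal spaces $\bigoplus_{u\in F,\,r(u)\in X_o}R_u\mathcal H$, and they are uniformly bounded. So $A=\sum_oA_o\in\mathcal A$, and $\|(T'-A)L_X\|\le2+\sup_oc_o+\varepsilon$. ∎

### 4.2 Lines and cycles

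A *line* is a finite or infinite directed path $x_0\to x_1\to\cdots$ with distinct vertices. A single vertex counts as a line.

**Lemma 4.2.** *Suppose that $X$ is a disjoint union of lines, and that every path between vertices of $X$ runs along one of them. Then $\delta(X)\le8$. The same statement holds for simple cycles in place of lines, with $\delta(X)\le16$.*

*Proof.* Fix a piece. Let $o$ be its first vertex if it is a line, and any of its vertices if it is a cycle. By Lemma 4.1, it suffices to show that $c_o\le1$ for a line and $c_o\le9$ for a cycle.

The paths from $o$ into $X$ form a chain $u_0\preceq u_1\preceq\cdots$ with $|u_j|=j$. The invariant subspaces $\mathcal S_j=R_{u_j}\mathcal H$ decrease. By Arveson's formula, there is $B\in B(\mathcal H_o)$ that leaves them all invariant and satisfies $\|T_o-B\|\le1$.

**An extension criterion.** Let $C\in B(\mathcal H_o)$. Suppose there are maps $b_x:K\to\mathcal H_x$, for $x$ in the piece, such that
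$$C(\xi_{u_j}\otimes k)=R_{u_j}b_{r(u_j)}k\qquad\text{for all }j\text{ and all }k\in K. \tag{4.3}$$
Then $CL_X$ is the restriction of an element of $\mathcal A$. Indeed, define $A(\xi_v\otimes k)=R_vb_{r(v)}k$ if $r(v)$ lies in the piece, and $A(\xi_v\otimes k)=0$ otherwise. On each summand $R_u\mathcal H$ of $\mathcal S$, this operator is either zero or unitarily equivalent to some restriction $CL_X|_{\mathcal S_j}$. It vanishes on $\mathcal S^\perp$. So $A$ is bounded, and by its definition it commutes with every $R_w$.

**Lines.** The vertices $r(u_j)$ are distinct, and $B(\xi_{u_j}\otimes k)\in\mathcal S_j$. So $B$ satisfies (4.3), and $c_o\le1$.

**Cycles.** Let the cycle have length $p$. Then $R=R_{u_p}|_{\mathcal H_o}$ is a pure isometry commuting with $\mathcal A|_{\mathcal H_o}$. We claim that
$$\Delta:=\sup_{m\ge0}\|R^{*m}T_oR^m-T_o\|\le8. \tag{4.4}$$
Following the idea of [4], we test $T_o$ on ranges of inner functions of $R$. Let $f,g$ be unit vectors with $R^{*N}g=0$, and put $t(m)=\langle T_oR^mf,R^mg\rangle$. Put $a=2^{-1/2}$ and $S=\zeta R^N$, where $|\zeta|=1$. The range of the isometry
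$$\Theta=(a-S)(1-aS)^{-1}=a-\tfrac12\sum_{j\ge1}a^{j-1}S^j$$
is invariant. The vector $\eta=\sum_{j\ge0}a^jS^jg$ has norm $\sqrt2$ and satisfies $S^*\eta=a\eta$, so it is orthogonal to that range. Hence $|\langle T_o\Theta f,\eta\rangle|\le\sqrt2$. Averaging over $\zeta$ and dividing by $a$ gives
$$\Big|t(0)-\sum_{j\ge1}2^{-j}t(Nj)\Big|\le2 .$$

Fix $m$. For large $N$, apply this inequality to the triples $(f,g,N+m)$ and $(R^mf,R^mg,N)$. The terms with $j=1$ in the two sums coincide, and any two values of $t$ differ by at most $\Delta$. So $|t(0)-t(m)|\le4+\Delta/2$. Since $\bigcup_N\ker R^{*N}$ is dense, $\Delta\le4+\Delta/2$, which is (4.4).

Let $C$ be a weak cluster point of the Cesàro means of $R^{*m}BR^m$. Then $\|T_o-C\|\le9$ and $R^*CR=C$. Since $R\mathcal S_j=\mathcal S_{j+p}$, the operator $C$ leaves every $\mathcal S_j$ invariant. In particular it leaves $\operatorname{ran}R=\mathcal S_p$ invariant, so $CR=RC$. Use (4.3) with $0\le j<p$ to define the maps $b_x$. Commutation with $R$ then gives (4.3) for all $j$. Thus $c_o\le9$. ∎

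### 4.3 Partitioning the vertices

Call a vertex *rich* if infinitely many pairwise incomparable paths end at it. Every vertex reachable from a rich vertex is rich. Call a vertex *periodic* if it is neither rich nor finitary.

**Lemma 4.3.** *The set $X$ of rich vertices has $\delta(X)\le4$.*

*Proof.* Call a finite antichain $\Phi$ of paths *good* if, for every rich vertex $y$, there is an infinite antichain of paths ending at $y$ that are incomparable with all members of $\Phi$. The empty antichain is good.

Let $\Phi$ be good, let $x$ be rich, and let $p_1,p_2,\dots$ be such an antichain for $x$. We claim that $\Phi\cup\{p_1\}$ is good. Let $(q_j)$ be such an antichain for a rich vertex $y$. At most one $q_j$ is an initial segment of $p_1$. If no $q_j$ extends $p_1$, it suffices to discard that one. Otherwise $q_j=wp_1$ for some $j$ and $w$, and we may use $wp_2,wp_3,\dots$ instead. This proves the claim.

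By induction, we can choose pairwise incomparable paths $p(u,i)$, for $u\in F$ and $i=1,2$, with $r(p(u,i))=r(u)$. Here $\mathcal S=L_X\mathcal H$. The maps $R_u\zeta\mapsto R_{p(u,i)}\zeta$ define two isometries on $\mathcal S$ with orthogonal ranges. They commute with the WOT-closed algebra $\mathcal AL_X=L_X\mathcal AL_X$. By Bercovici's theorem, $L_XTL_X$ is within distance $3$ of this algebra. Also $\|L_X^\perp TL_X\|\le1$. ∎

**Lemma 4.4.** *The set $X$ of periodic vertices has $\delta(X)\le16$.*

*Proof.* Let $x$ be periodic. Some two distinct paths ending at $x$ are comparable, so there is a closed path at $x$. Let $c$ be a shortest one. It is a simple cycle, and all its vertices are periodic.

Let $w$ be a path from $x$ to a vertex that is not rich. Two of the paths $wc^m$ must be comparable, so $w\preceq wc^d$ for some $d\ge1$. Iterating gives $w\preceq wc^{jd}$ for all $j$, and hence $w\preceq c^{jd}$ for large $j$. So $w$ runs along $c$. Therefore $X$ is a disjoint union of cycles to which Lemma 4.2 applies. ∎

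**Lemma 4.5.** *If $h=h(G)<\infty$, the finitary vertices can be partitioned into $2h+1$ sets $X_j$ with $\delta(X_j)\le8$.*

*Proof.* Let $h^+(x)$ be the greatest height of an out-tree in $G_0$ whose paths start at $x$. Let $h^-(x)$ be the greatest height of an in-tree whose paths end at $x$. Along edges of $G_0$, the function $h^+$ does not increase and $h^-$ does not decrease. For $-h\le j\le h$ put
$$X_j=\{x:h^-(x)-h^+(x)=j\}.$$
A path between vertices of $X_j$ stays in $X_j$, and both $h^+$ and $h^-$ are constant along it.

Suppose that $x\in X_j$ emitted two edges into $X_j$. Joining out-trees of height $h^+(x)$ at their ranges would give an out-tree of height $h^+(x)+1$ at $x$, which is impossible. Similarly, $x$ receives at most one edge from $X_j$. Since $G_0$ has no cycles and no backward infinite paths, $X_j$ is a disjoint union of lines. Lemma 4.2 applies. ∎

By (4.1) and these three lemmas,
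$$\operatorname{dist}(T,\mathcal A)^2\le4^2+16^2+8^2(2h+1)=336+128h\le19^2(1+h).$$
This completes the proof of **Theorem C**. ∎

## 5. Proof of Theorem D

For each $n\ge1$ take a binary tree of height $n$, directed away from its root $o_n$. Form $G$ from the disjoint union of these trees by adding one vertex $v$ and, for each $n$, $2^{n+1}$ parallel edges from $v$ to $o_n$. Every vertex is finitary and $h(G)=\infty$. By Theorem C, $\kappa_c(\mathfrak L_G)=\infty$.

Now apply Section 4 with $K=\mathbb C$, to an operator $T$ with $\beta(T)\le1$. Lemma 4.2 gives $\delta(\{v\})\le8$.

Let $X$ be the set of all other vertices, with the trees as pieces, and fix $o=o_n$. The space $\mathcal H_o$ has dimension $2^{n+1}-1$. The summands of $\mathcal S$ indexed by the edges from $v$ to $o$ form an invariant subspace $\mathcal H_o\otimes\mathbb C^{2^{n+1}}$. On it, $T'$ acts as $T_o\otimes1$, and each $A\in\mathfrak L_G$ acts as $A|_{\mathcal H_o}\otimes1$.

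By Hahn–Banach, there is a functional $\varphi$ on $B(\mathcal H_o)$, of norm at most one, that annihilates $\mathfrak L_G|_{\mathcal H_o}$ and satisfies $\varphi(T_o)=c_o$. The multiplicity $2^{n+1}$ exceeds $\dim\mathcal H_o$. So the singular value decomposition gives vectors $\xi,\eta$ of norm at most one with
$$\varphi(Y)=\langle(Y\otimes1)\xi,\eta\rangle\qquad(Y\in B(\mathcal H_o)).$$
The invariant subspace $\mathfrak L_G\xi$ contains $\xi$ and is orthogonal to $\eta$. By Lemma 4.1, $c_o=\langle T'\xi,\eta\rangle\le1$, and hence $\delta(X)\le8$. Finally, (4.1) gives $\kappa(\mathfrak L_G)\le8\sqrt2<12$. ∎

## References

1. N. Alon, Y. Matias, M. Szegedy, *The space complexity of approximating the frequency moments*, J. Comput. System Sci. 58 (1999).
2. W. Arveson, *Interpolation problems in nest algebras*, J. Funct. Anal. 20 (1975).
3. H. Bercovici, *Hyper-reflexivity and the factorization of linear functionals*, J. Funct. Anal. 158 (1998).
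4. K. R. Davidson, *The distance to the analytic Toeplitz operators*, Illinois J. Math. 31 (1987).
5. K. R. Davidson, R. H. Levene, *1-hyperreflexivity and complete hyperreflexivity*, J. Funct. Anal. 235 (2006); arXiv:math/0509182.
6. K. R. Davidson, D. R. Pitts, *Invariant subspaces and hyper-reflexivity for free semigroup algebras*, Proc. London Math. Soc. 78 (1999).
7. K. R. Davidson, S. C. Power, *Failure of the distance formula*, J. London Math. Soc. (2) 32 (1985).
8. G. K. Eleftherakis, R. H. Levene, I. G. Todorov, *Schur idempotents and hyperreflexivity*, arXiv:1502.01530.
9. U. Haagerup, G. Pisier, *Bounded linear operators between C\*-algebras*, Duke Math. J. 71 (1993).
10. U. Haagerup, S. Thorbjørnsen, *A new application of random matrices:* $\operatorname{Ext}(C^*_{\rm red}(F_2))$ *is not a group*, Ann. of Math. 162 (2005).
11. F. Jaëck, S. C. Power, *Hyper-reflexivity of free semigroupoid algebras*, arXiv:math/0311201.
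12. D. W. Kribs, S. C. Power, *Free semigroupoid algebras*, J. Ramanujan Math. Soc. 19 (2004); arXiv:math/0309394.
13. D. W. Kribs, S. C. Power, *Partly free algebras from directed graphs*, arXiv:math/0309393.
14. D. R. Larson, *Hyperreflexivity and a dual product construction*, Trans. Amer. Math. Soc. 294 (1986).
15. S. Rosenoer, *Distance estimates for von Neumann algebras*, Proc. Amer. Math. Soc. 86 (1982).
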